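\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}

\newcommand{\Kbar}{\overline{K}}
\newcommand{\PK}{\mathbb{P}^1(K)}
\newcommand{\PKbar}{\mathbb{P}^1(\Kbar)}
\newcommand{\tM}{\widetilde{M}}
\DeclareMathOperator{\CR}{CR}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Aut}{Aut}

\begin{document}

\title[Colliding critical points: a short proof]
{Arboreal Galois groups and colliding critical points:
a short proof of the Benedetto--Dietrich criterion}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{37P05, 11R32, 20E08}

\begin{abstract}
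Let $f$ be a quadratic rational function over a field of characteristic
not~$2$, and suppose that its critical points collide at the $\ell$-th iterate.
Pink found a group of tree automorphisms that bounds the
Galois action on the iterated preimages of a point,
and Benedetto and Dietrich determined exactly when this bound is attained.
We give short, self-contained proofs of both results.
They rest on one product formula over the fibers of $f^n$,
and on a set of generators for Pink's group
in which any two generators at the same level are conjugate.
\end{abstract}

\maketitle

\section{Introduction}

Let $K$ be a field of characteristic not $2$, with separable closure $\Kbar$.
Let $f\in K(z)$ have degree $2$, with critical points $\xi_1,\xi_2\in\PKbar$,
and let $x_0\in\PK$. The iterated preimages of $x_0$ generate Galois extensions
\[ K_n:=K\big(f^{-n}(x_0)\big) \quad\text{and}\quad K_\infty:=\bigcup_{n\geq 0}K_n .\]
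Throughout, $N$ denotes a positive integer or $\infty$, and $G_N:=\Gal(K_N/K)$.
Provided that
\begin{equation}
\label{eq:unram}
x_0\neq f^n(\xi_i) \quad\text{for $i=1,2$ and all integers } 1\leq n\leq N,
\end{equation}
the sets $f^{-n}(x_0)$ with $n\leq N$ are the levels of a binary rooted tree $T_N$,
in which the parent of $y$ is $f(y)$.
The \emph{arboreal Galois group} $G_N$ acts faithfully on this tree.
Isomorphisms between groups acting on trees are always required to be
induced by an isomorphism of the trees.

One would like to know when $G_N$ is as large as it can be;
see \cite{Jones} for a survey.
For $f(z)=z^2+c$ over $\mathbb{Q}$ and $x_0=0$, Stoll \cite{Stoll} showed that
$G_N=\Aut(T_N)$ exactly when certain numbers read off from the critical orbit
are independent modulo squares.
For rational functions, the following relation between the two critical orbits
makes $G_\infty=\Aut(T_\infty)$ impossible.

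\begin{defin}[\cite{BD}]
The critical points of $f$ \emph{collide} at the $\ell$-th iterate
if $\ell$ is the least positive integer with $f^\ell(\xi_1)=f^\ell(\xi_2)$.
\end{defin}

Since $\xi_i$ is the only preimage of $f(\xi_i)$, such an $\ell$ is at least $2$.
When the critical orbits collide and are infinite, Pink \cite{Pink2} computed
the Galois group for a generic root point. It is one of two groups
$M_{\ell}\subseteq\tM_{\ell}$, according to whether or not the critical points are rational.
Benedetto and Dietrich \cite{BD} described these groups, and their restrictions
$M_{\ell,N}\subseteq\tM_{\ell,N}$ to $T_N$, by the parity conditions recalled in
Definition~\ref{def:M}. They then proved the two theorems below,
the first of which is essentially Pink's.
We state the finite and infinite versions together;
compare Theorems~1.2, 1.3, and~6.5 and Corollary~4.2 of \cite{BD}.

\begin{thm}
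\label{thm:main1}
Suppose that the critical points of $f$ collide at the $\ell$-th iterate.
Put $\delta:=1$ if $\xi_1\in\PK$, and otherwise let $\delta$ be the discriminant of
the minimal polynomial of $\xi_1$ over $K$. If \eqref{eq:unram} holds, then:
\begin{enumerate}
\item $G_N$ is isomorphic to a subgroup of $\tM_{\ell,N}$.
\item For $N\geq\ell$, it is isomorphic to a subgroup of $M_{\ell,N}$
exactly when $\delta$ is a square in $K$.
\end{enumerate}
\end{thm}

\begin{thm}
\label{thm:main2}
Let $f$, $\ell$, and $\delta$ be as in Theorem~\ref{thm:main1}, let $x_0\in\PK$,
and put $L:=K(\sqrt{\delta})$.
Let $\kappa_1,\ldots,\kappa_\ell\in K$ and $\kappa_{\ell+1},\kappa_{\ell+2},\ldots\in L$
be the explicit quantities of Definition~\ref{def:kappa}.
Let $S$ range over the nonempty finite sets of positive integers $n\leq N$,
and write $\kappa_S:=\prod_{n\in S}\kappa_n$.
\begin{enumerate}
\item If $\delta$ is a square in $K$, or if $N<\ell$, the following are equivalent:
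\begin{enumerate}
\item No $\kappa_S$ is a square in $K$.
\item $G_N\cong M_{\ell,N}$.
\end{enumerate}
\item If $\delta$ is not a square in $K$, then $\kappa_\ell\delta$ is one,
and for $N\geq\ell$ the following are equivalent:
\begin{enumerate}
\item $\kappa_S$ is a square in $L$ only for $S=\{\ell\}$.
\item $G_N\cong\tM_{\ell,N}$.
\end{enumerate}
\end{enumerate}
\end{thm}

Our formulas for the $\kappa_n$ are shorter than those of \cite{BD}.
Proposition~\ref{prop:compare} shows that the two agree up to nonzero squares,
once one factor in \cite{BD} is written in coordinate-free form
(see Remark~\ref{rem:coord}).

The purpose of this paper is to give a simpler proof of these theorems.
The argument in \cite{BD}, which is the only earlier proof of Theorem~\ref{thm:main2}
that we know of, develops formulas for iterated discriminants,
relabels the tree one Galois orbit at a time,
proves a generation theorem using $\mathbb{F}_2[G]$-modules,
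computes a commutator subgroup, and finally climbs the tower of fields $K_n$ by induction.
We need none of those steps. A single product formula yields both the labeling
and the square roots of the $\kappa_n$. The quadratic characters of $M_{\ell,N}$
are read off from a set of generators. The criterion then follows at all levels at once,
because every proper subgroup of a finite $2$-group lies in a subgroup of index~$2$.
Beyond that fact, we use only basic Galois theory.

Several ingredients come from earlier work.
The characters $\chi_n$ of Section~\ref{sec:cousins} and the sums $s(y)$
of Section~\ref{sec:surj} are due to Benedetto and Dietrich.
Theorem~\ref{thm:char}(1) is a consequence of their Theorem~5.5, and
equations~\eqref{eq:pisquare} and~\eqref{eq:ssquare} are homogeneous forms of identities
that they obtain by induction in their Lemmas~6.3 and~6.4; we prove all of these afresh.
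Choosing labels so as to normalize products of preimages is a device from
\cite{ABCCF,BGJT2}, and it appears locally in \cite[Lemma~6.3]{BD}.
Testing for the full group on maximal subgroups is the Frattini argument,
used for arboreal groups in \cite{BGJT1,FPC,Pink1}.
Moving pairs of nodes by conjugation, as in Lemma~\ref{lem:gen},
has analogs in degree at least $3$ in \cite{BDN,Juul}.

Section~\ref{sec:prelim} fixes notation and defines Pink's groups,
and Section~\ref{sec:homog} contains the product formula and a normal form for $f$.
We prove Theorem~\ref{thm:main1} in Section~\ref{sec:collide},
find the characters of $M_{\ell,N}$ in Section~\ref{sec:cousins},
and prove Theorem~\ref{thm:main2} in Section~\ref{sec:surj}.

\section{Preliminaries}
\label{sec:prelim}

\subsection{Notation and labelings}
From now on, the critical points of $f$ collide at the $\ell$-th iterate.
We also use the following notation.
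\begin{tabbing}
\hspace{8mm} \= \hspace{26mm} \= \kill
\> $\Gamma$: \> the group $\Gal(\Kbar/K)$ \\
\> $e(\sigma)$: \> the sign $\sigma(\sqrt{\delta})/\sqrt{\delta}$, for $\sigma\in\Gamma$ \\
\> $[v,v']$: \> the determinant $v_1v_2'-v_2v_1'$ of two vectors $v,v'\in\Kbar^2$ \\
\> $F=(P,Q)$: \> a lift of $f$ to a pair of binary quadratic forms over $K$ \\
\> $a,b$: \> lifts of $\xi_1,\xi_2$ to $L^2$, chosen conjugate over $K$ if $L\neq K$ \\
\> $a_n,b_n$: \> the vectors $F^n(a)$ and $F^n(b)$ \\
\> $H_n$: \> the binary form $H_n(v):=[F^n(v),x_0]$, with zero set $f^{-n}(x_0)$
\end{tabbing}
Inside a bracket, a point of $\PKbar$ stands for a nonzero vector representing it.
For $x_0$, we fix one such vector in $K^2$.

A \emph{labeling} identifies the nodes of $T_N$ with the finite words $y$
of length $|y|\leq N$ in the letters $0,1$, in such a way that the root $x_0$ is the empty word
and the children of $y$ are $y0$ and $y1$.
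We use the same symbol for a node, its label, and the underlying point of $\PKbar$.

\subsection{Signs and Pink's groups}
Fix a labeling, and let $\sigma\in\Aut(T_N)$.
For $m\geq 1$ and $|y|+m\leq N$, the rule $\sigma(yw)=\sigma(y)w'$
defines a permutation $w\mapsto w'$ of $\{0,1\}^m$, whose sign is denoted $\sgn_m(\sigma,y)$.
Composing such permutations gives
\begin{equation}
\label{eq:cocycle}
\sgn_m(\sigma\tau,y)=\sgn_m\big(\sigma,\tau(y)\big)\sgn_m(\tau,y).
\end{equation}
We say that $\sigma$ \emph{switches at} $y$ if $\sgn_1(\sigma,y)=-1$.
An automorphism is determined by the set of nodes at which it switches,
and every set of nodes below level $N$ occurs.
In particular, $\Aut(T_N)$ is a $2$-group when $N$ is finite. Moreover,
\begin{equation}
\label{eq:switch}
\sgn_m(\sigma,y)=\prod_{|w|=m-1}\sgn_1(\sigma,yw).
\end{equation}
Indeed, the permutation in question consists of a transposition $(w0\;\,w1)$
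for each switch at a node $yw$, followed by a map $wi\mapsto g(w)i$.
The latter is two disjoint copies of one permutation $g$, so it is even.

\begin{defin}
\label{def:M}
Let $\tM_{\ell,N}$ consist of those $\sigma\in\Aut(T_N)$ for which
$\sgn_\ell(\sigma,y)$ is the same for all nodes $y$ with $|y|\leq N-\ell$.
Let $M_{\ell,N}$ consist of those for which all these signs are $+1$.
For $N=\infty$, we write simply $\tM_\ell$ and $M_\ell$.
\end{defin}

Both sets are subgroups, by equation~\eqref{eq:cocycle}.
For $|y|\leq N-\ell$, call
\[ B(y):=\{ yw \, : \, |w|=\ell-1\} \]
a \emph{block}. Its two \emph{halves} consist of the words beginning with $y0$ and with $y1$.
By equation~\eqref{eq:switch}, $\sgn_\ell(\sigma,y)$ records the parity of the number
of switches of $\sigma$ in $B(y)$.
The blocks are disjoint, so these parities can be prescribed independently.
It follows that $M_{\ell,N}$ and $\tM_{\ell,N}$ are the restrictions to $T_N$
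of $M_\ell$ and $\tM_\ell$, and that $[\tM_{\ell,N}:M_{\ell,N}]=2$ for $N\geq\ell$.
For $N<\ell$, both groups are $\Aut(T_N)$.

\section{Homogeneous coordinates}
\label{sec:homog}

We begin with a version of the classical product formula for resultants.

\begin{lemma}
\label{lem:prod}
Let $y\in\PKbar$ have $2^m$ distinct preimages under $f^m$,
and let $v,v'\in\Kbar^2$ with $[y,F^m(v')]\neq 0$. Then
\[ \prod_{x\in f^{-m}(y)}\frac{[x,v]}{[x,v']}=\frac{[y,F^m(v)]}{[y,F^m(v')]} .\]
\end{lemma}

\begin{proof}
As functions of $v$, both $\prod_x[x,v]$ and $[y,F^m(v)]$ are nonzero forms of degree $2^m$
vanishing at the same $2^m$ points. Hence they are proportional.
\end{proof}

Next, we express $F$ and the collision in the basis $a,b$.

\begin{lemma}
\label{lem:normal}
We have $F(Xa+Yb)=X^2a_1+Y^2b_1$. In addition:
\begin{enumerate}
\item The function $u(x):=[x,a]/[x,b]$ takes opposite values at
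any two distinct points with the same image under $f$.
\item There are $c,p,q\in L^\times$ such that
\[ b_{\ell-1}=pa+qb, \qquad a_{\ell-1}=c(pa-qb), \qquad\text{and}\qquad a_\ell=c^2b_\ell .\]
\item If $L\neq K$, then $c\bar{c}=-1$, where the bar denotes conjugation over $K$.
\end{enumerate}
\end{lemma}

\begin{proof}
The critical values are distinct, so $a_1,b_1$ is a basis, and we may write
$F(Xa+Yb)=Aa_1+Bb_1$ for quadratic forms $A,B$ in $X,Y$.
The form $A$ vanishes only on $f^{-1}(f(\xi_2))=\{\xi_2\}$, that is, where $X=0$;
and $A(1,0)=1$. Thus $A=X^2$, and likewise $B=Y^2$.

The fibers of $f$ are therefore represented by the pairs $Xa\pm Yb$.
This gives (1), since $u(Xa+Yb)=-Y/X$.
It also gives the first two equations of (2), because $a_{\ell-1},b_{\ell-1}\in L^2$
represent two distinct points of one fiber. Applying $F$ gives the third.

For (3), conjugating the first equation of (2) yields $a_{\ell-1}=\bar{q}a+\bar{p}b$.
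Hence $\bar{q}=cp$ and $\bar{p}=-cq$, so that $q=\bar{c}\bar{p}=-c\bar{c}q$.
\end{proof}

We keep $u,c,p,q$ for the rest of the paper, and we set
\[ \gamma:=(-1)^{2^{\ell-2}}c \in L^\times. \]

\section{Colliding critical points and Pink's groups}
\label{sec:collide}

In this section we assume \eqref{eq:unram}, so that $u$ is finite and nonzero
at every node above the root. Given a labeling, for $m\geq 1$ and $|y|+m\leq N$ define
\[ \pi_m(y):=\prod_{|w|=m-1}u(yw0) .\]
This product uses one node from each pair of siblings in $f^{-m}(y)$,
and $u$ takes opposite values on siblings. Therefore Lemma~\ref{lem:prod} gives
\begin{equation}
\label{eq:pisquare}
\pi_m(y)^2=(-1)^{2^{m-1}}\prod_{x\in f^{-m}(y)}u(x)
=(-1)^{2^{m-1}}\frac{[y,a_m]}{[y,b_m]},
\end{equation}
where both brackets are nonzero by \eqref{eq:unram}.

An element $\sigma\in\Gamma$ fixes $a$ and $b$ if $e(\sigma)=+1$, and exchanges them otherwise.
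Thus $\sigma(u(x))=u(\sigma(x))^{e(\sigma)}$. We also have
$u(\sigma(yw0))=\sgn_1(\sigma,yw)\,u(\sigma(yw)0)$.
Multiplying over $w$ and using equation~\eqref{eq:switch}, we obtain
\begin{equation}
\label{eq:piGalois}
\sigma\big(\pi_m(y)\big)=\sgn_m(\sigma,y)\,\pi_m\big(\sigma(y)\big)^{e(\sigma)} .
\end{equation}

\begin{prop}
\label{prop:label}
The tree $T_N$ has a labeling such that for all nodes $y$ with $|y|\leq N-\ell$
and all $\sigma\in\Gamma$,
\[ \pi_\ell(y)=\gamma \qquad\text{and}\qquad \sgn_\ell(\sigma,y)=e(\sigma). \]
\end{prop}

\begin{proof}
Since $a_\ell=c^2b_\ell$ and $\ell\geq 2$, equation~\eqref{eq:pisquare} shows that
$\pi_\ell(y)=\pm\gamma$ under any labeling.
Label the levels in increasing order. On reaching level $n\geq\ell$, first label it arbitrarily.
Then, for each $y$ at level $n-\ell$ with $\pi_\ell(y)=-\gamma$,
exchange the labels of the two children of one node of $B(y)$.
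This negates $\pi_\ell(y)$, and it changes no other $\pi_\ell(y')$ with $|y'|\leq n-\ell$.

Now $\pi_\ell$ has the constant value $\gamma$, so equation~\eqref{eq:piGalois} reads
$\sgn_\ell(\sigma,y)=\sigma(\gamma)\gamma^{-e(\sigma)}$.
If $e(\sigma)=+1$, this is $+1$. If $e(\sigma)=-1$, it is $\bar{\gamma}\gamma=c\bar{c}=-1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main1}]
Under the labeling of Proposition~\ref{prop:label}, we have $G_N\subseteq\tM_{\ell,N}$,
and $G_N\subseteq M_{\ell,N}$ if $\delta$ is a square in $K$.
If $\delta$ is not a square and $N\geq\ell$, then any $\sigma$ with $e(\sigma)=-1$
is an odd permutation of $f^{-\ell}(x_0)$, so no labeling places it in $M_{\ell,N}$.
\end{proof}

\section{Characters and odd cousins}
\label{sec:cousins}

In this section $N$ is finite, and we abbreviate $M:=M_{\ell,N}$ and $\tM:=\tM_{\ell,N}$.
A \emph{character} will mean a homomorphism to $\{\pm1\}$.

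\begin{defin}
\label{def:chi}
For $\sigma\in M$ and $1\leq n\leq N$, let
\[ \chi_n(\sigma):=\begin{cases}
\sgn_n(\sigma,x_0) & \text{ if } n<\ell, \\[1mm]
\displaystyle\prod_{|y|=n-\ell}\sgn_{\ell-1}(\sigma,y0) & \text{ if } n\geq\ell.
\end{cases} \]
For $S\subseteq\{1,\ldots,N\}$, let $\chi_S:=\prod_{n\in S}\chi_n$.
\end{defin}

For $n\geq\ell$, the elements with $\chi_n(\sigma)=-1$ are the
$(\ell,n)$-odd cousins maps of \cite{BD}.
An element $\sigma\in M$ has an even number of switches in each block,
so by equation~\eqref{eq:switch},
\begin{equation}
\label{eq:halves}
\sgn_{\ell-1}(\sigma,y0)=\sgn_{\ell-1}(\sigma,y1).
\end{equation}
Thus either child of $y$ may be used in Definition~\ref{def:chi},
and equation~\eqref{eq:cocycle} shows that each $\chi_n$ is a character of $M$.

Let $t_x$ be the involution that switches at the node $x$ and nowhere else.
For $1\leq n\leq N$, the \emph{elementary maps of height $n$} are the following elements of $M$:
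\[ \begin{array}{lll}
t_y & \text{with } |y|=n-1, & \text{if } n<\ell; \\[1mm]
t_{y0w_0}\,t_{y1w_1} & \text{with } |y|=n-\ell \text{ and } |w_0|=|w_1|=\ell-2, & \text{if } n\geq\ell.
\end{array} \]
A map of the second kind switches once in each half of the block $B(y)$.

\begin{lemma}
\label{lem:gen}
The elementary maps generate $M$, and any two of the same height are conjugate in $M$.
\end{lemma}

\begin{proof}
Given $\sigma\in M$, let $\sigma_j$ be the product of the commuting involutions $t_x$,
over the nodes $x$ of level $j$ at which $\sigma$ switches.
Then $\sigma=\sigma_0\sigma_1\cdots\sigma_{N-1}$, as both sides have the same switches.
If $j<\ell-1$, each factor of $\sigma_j$ is elementary.
Otherwise, the factors can be grouped into pairs $t_xt_{x'}$ with $x,x'$ in a common block.
Such a pair is elementary if $x,x'$ lie in different halves.
If they lie in the same half, it is the product $(t_xt_z)(t_zt_{x'})$ of two elementary maps,
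for any $z$ in the other half.

For the second claim, add words of equal length letter by letter modulo $2$.
Consider two elementary maps of height $n\geq\ell$, given by $(y,w_0,w_1)$ and $(y',w_0',w_1')$.
Define $\rho\in\Aut(T_N)$ by
\[ \rho(x\,i\,w\,z):=(x+y+y')\;i\;(w+w_i+w_i')\;z, \]
where $|x|=n-\ell$, $i\in\{0,1\}$, $|w|=\ell-2$, and $z$ is the rest of the word.
On each level, $\rho$ switches nowhere, or everywhere, or (only if $\ell\geq3$)
at exactly the nodes having a prescribed letter in position $n-\ell+1$.
Its number of switches in a block is thus $0$, or $2^{\ell-1}$,
or (only if $\ell\geq 3$) $2^{\ell-2}$. These are even, so $\rho\in M$.
Since $\rho$ alters only the first $n-1$ letters of a word, we have
$\rho t_x\rho^{-1}=t_{\rho(x)}$ whenever $|x|=n-1$.
Hence $\rho$ conjugates the first map to the second.
For $n<\ell$, the map $\rho(xz):=(x+y+y')z$, with $|x|=n-1$,
similarly lies in $M$ and conjugates $t_y$ to $t_{y'}$.
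\end{proof}

\begin{thm}
\label{thm:char}
With notation as above:
\begin{enumerate}
\item The nontrivial characters of $M$ are exactly the $\chi_S$ with $S\neq\varnothing$.
\item If $N\geq\ell$ and $\chi_S$ extends to a character of $\tM$, then $\ell\notin S$.
\end{enumerate}
\end{thm}

\begin{proof}
\textbf{Statement (1)}:
By equation~\eqref{eq:switch}, $\chi_n$ counts switches at level $n-1$ modulo~$2$:
all of them if $n<\ell$, and those in one half of each block if $n\geq\ell$.
So for an elementary map $g$, we have $\chi_S(g)=-1$ exactly when the height of $g$ lies in $S$.
In particular, $\chi_S$ is nontrivial for $S\neq\varnothing$.
By Lemma~\ref{lem:gen}, an arbitrary character $\chi$ is constant on the elementary maps
of each height. If $S$ is the set of heights where its value is $-1$,
then $\chi$ agrees with $\chi_S$ on a generating set, so $\chi=\chi_S$.

\smallskip

\textbf{Statement (2)}:
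Let $\tau$ switch exactly at the nodes $y0^{\ell-1}$ with $|y|\leq N-\ell$,
where $0^k$ is the word of $k$ zeros. There is one such node in each block, so $\tau\in\tM$.
Let $t:=t_{x_0}\in M$, which changes the first letter of every word.
Then $t\tau t$ switches at the nodes $t(y0^{\ell-1})$.
These are the same nodes as for $\tau$, except that $0^{\ell-1}$ is replaced by $10^{\ell-2}$.
As $\tau$ fixes level $\ell-1$ pointwise, it follows that
\[ t\tau t=g\tau, \qquad\text{where } g:=t_{0^{\ell-1}}\,t_{10^{\ell-2}} .\]
Every character of $\tM$ is therefore trivial on $g$, which is elementary of height $\ell$.
\end{proof}

\section{Reaching the full group}
\label{sec:surj}

\subsection{Proof of the criterion}
The discriminant of a binary form $H(v)=\prod_i[v,v_i]$ is $\Delta(H):=\prod_{i<j}[v_i,v_j]^2$.
It vanishes exactly when $H$ has a repeated zero.
If $H$ is defined over $K$ and has distinct zeros, then as usual each $\sigma\in\Gamma$
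multiplies $\sqrt{\Delta(H)}$ by the sign of its action on those zeros.

\begin{defin}
\label{def:kappa}
For each $n\geq 1$, let
\[ \kappa_n:=\begin{cases}
\Delta(H_n) & \text{ if } n<\ell, \text{ or if } n=\ell \text{ and } L\neq K, \\[1mm]
\gamma\, H_1(a)H_\ell(b) & \text{ if } n=\ell \text{ and } L=K, \\[1mm]
H_{n-\ell+1}(a)H_n(b) & \text{ if } n>\ell .
\end{cases} \]
\end{defin}

\begin{lemma}
\label{lem:root}
Assume \eqref{eq:unram}, label $T_N$ as in Proposition~\ref{prop:label},
and let $1\leq n\leq N<\infty$. Then $\kappa_n\neq 0$, and:
\begin{enumerate}
\item In the first case of Definition~\ref{def:kappa},
$\sigma(\sqrt{\kappa_n})=\sgn_n(\sigma,x_0)\sqrt{\kappa_n}$ for all $\sigma\in\Gamma$.
\item In the other two cases,
$\sigma(\sqrt{\kappa_n})=\chi_n(\sigma)\sqrt{\kappa_n}$ for all $\sigma\in\Gal(\Kbar/L)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Condition~\eqref{eq:unram} gives $\kappa_n\neq0$, and (1) is the property of discriminants
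just recalled. For (2), put
\[ s(y):=\pi_{\ell-1}(y0)+\pi_{\ell-1}(y1) \qquad\text{and}\qquad s_n:=\prod_{|y|=n-\ell}s(y) .\]
Any $\sigma\in\Gal(\Kbar/L)$ acts as an element of $M_{\ell,N}$.
By equations~\eqref{eq:piGalois} and~\eqref{eq:halves}, it maps $s(y)$ to
$\sgn_{\ell-1}(\sigma,y0)\,s(\sigma(y))$, and hence $\sigma(s_n)=\chi_n(\sigma)s_n$.
It remains to show that $s_n^2$ is $\kappa_n$ times a nonzero square in $L$.

For any node $x$ above the root, Lemma~\ref{lem:normal}(2) gives
\[ [x,a_{\ell-1}]=c\big(pu(x)-q\big)[x,b] \qquad\text{and}\qquad
[x,b_{\ell-1}]=\big(pu(x)+q\big)[x,b] .\]
Fix $y$ at level $n-\ell$, and write $r:=pu(y0)=-pu(y1)$.
Expand $s(y)^2$, using equation~\eqref{eq:pisquare} for the two squares and
$\pi_{\ell-1}(y0)\pi_{\ell-1}(y1)=\pi_\ell(y)=\gamma$ for the cross term. The result is
\begin{align*}
s(y)^2 &=\gamma\bigg(\frac{r-q}{r+q}+\frac{-r-q}{-r+q}+2\bigg) \\
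&=4\gamma\cdot\frac{r}{r+q}\cdot\frac{-r}{-r+q}
=4\gamma p^2\prod_{x\in f^{-1}(y)}\frac{[x,a]}{[x,b_{\ell-1}]} .
\end{align*}
As $y$ varies, $x$ runs over $f^{-(n-\ell+1)}(x_0)$. Thus Lemma~\ref{lem:prod} yields
\begin{equation}
\label{eq:ssquare}
s_n^2=(4\gamma p^2)^{2^{n-\ell}}\,\frac{[x_0,a_{n-\ell+1}]}{[x_0,b_n]}
=(4\gamma p^2)^{2^{n-\ell}}\,\frac{H_{n-\ell+1}(a)}{H_n(b)},
\end{equation}
which has the required form both for $n=\ell$ and for $n>\ell$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main2}]
We first check that $\kappa_\ell\delta$ is a square in $K$ when $L\neq K$.
If \eqref{eq:unram} fails for $N=\ell$, then $H_\ell$ has a repeated zero and $\kappa_\ell=0$.
Otherwise, $\Gamma$ fixes $\sqrt{\kappa_\ell}\sqrt{\delta}$,
by Lemma~\ref{lem:root}(1) and Proposition~\ref{prop:label}.

Turning to the equivalences, suppose that $x_0=f^n(\xi_i)$ for some $1\leq n\leq N$.
Then $f^{-n}(x_0)$ has fewer than $2^n$ points, so the preimage tree is not the full
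binary tree, and (b) fails. Also $\Delta(H_n)=0$, and $H_n(b)=0$ if $n\geq\ell$, so $\kappa_n=0$.
Taking $S=\{1\}\cup\{n\}$, we see that (a) fails too.

We may therefore assume \eqref{eq:unram} and use the labeling of Proposition~\ref{prop:label},
under which $G_N$ is contained in the group named in (b).
An isomorphism between the two would give their restrictions to each finite subtree $T_n$
the same order. So (b) holds if and only if all these restrictions are equal,
where for $N=\infty$ we pass to the inverse limit.
Since each product in (a) involves only finitely many levels,
we may also assume that $N$ is finite. Write $M$ and $\tM$ as in Section~\ref{sec:cousins}.
Recall that a subgroup of a finite $2$-group is proper if and only if
some nontrivial character is trivial on it.

\smallskip

\textbf{Case 1}: $L=K$ or $N<\ell$.
By Lemma~\ref{lem:root}, $\kappa_S$ is a square in $K$ exactly when $\chi_S$ is trivial on $G_N$.
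By Theorem~\ref{thm:char}(1), this happens for some $S\neq\varnothing$ exactly when $G_N\neq M$.

\smallskip

\textbf{Case 2}: $L\neq K$ and $N\geq\ell$.
By Proposition~\ref{prop:label}, we have $G_NM=\tM$, and
$G':=G_N\cap M$ is the image of $\Gal(\Kbar/L)$.
Since $\kappa_\ell$ is a nonzero square in $L$, it can be dropped from any product.
By Lemma~\ref{lem:root}, then, (a) says that $\chi_S$ is nontrivial on $G'$
for every nonempty $S$ with $\ell\notin S$.

If $G_N=\tM$, then $G'=M$, and (a) holds by Theorem~\ref{thm:char}(1).
If $G_N\neq\tM$, choose a nontrivial character $\chi$ of $\tM$ that is trivial on $G_N$.
Its restriction to $M$ is nontrivial, because $G_NM=\tM$.
By Theorem~\ref{thm:char}, that restriction is $\chi_S$ for some nonempty $S$ with $\ell\notin S$.
As it is trivial on $G'$, condition (a) fails.
\end{proof}

\subsection{Benedetto and Dietrich's formulas}
The proofs are now complete, and it only remains to match
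Definition~\ref{def:kappa} with \cite[Definition~6.1]{BD}.
The two are identical whenever our $\kappa_n$ is a discriminant.
The other cases in \cite{BD} use the cross ratio
\[ \CR(z_1,z_2,z_3,z_4):=\frac{[z_1,z_2][z_3,z_4]}{[z_1,z_3][z_2,z_4]}, \]
with the critical points ordered so that $\xi_2$ is not in the forward orbit of $\xi_1$.
In those cases, set $\kappa'_n:=0$ if $x_0=f^n(\xi_2)$, and otherwise set
\[ \kappa_n':=\omega_n\CR\big(x_0,f^{n-\ell+1}(\xi_1),f^n(\xi_2),f(\xi_2)\big), \]
where $\omega_n:=1$ for $n>\ell$, and
\[ \omega_\ell:=\begin{cases}
\Delta\big([F,b]\big) & \text{ if } \ell=2, \\[1mm]
\CR\big(f(\xi_2),f^{\ell-1}(\xi_2),f^{\ell-1}(\xi_1),\xi_2\big) & \text{ if } \ell\geq3.
\end{cases} \]

\begin{remark}
\label{rem:coord}
These are the quantities of \cite{BD}, with one adjustment.
For $\ell\geq3$, the factor printed there is $\omega_\ell$ with $\infty$
in place of the last entry $\xi_2$.
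The two agree when $\xi_2=\infty$, which is the normalization in which that factor is derived.
In other coordinates the entry should be $\xi_2$:
by moving a suitable $K$-rational point to $\infty$,
one can give the printed factor any value in $K^\times$ without changing $G_N$.
\end{remark}

\begin{prop}
\label{prop:compare}
Each $\kappa_n'$ is $\kappa_n$ times a nonzero square in $L$.
\end{prop}

\begin{proof}
Write $\sim$ for equality up to a nonzero square factor in $L$.
If $x_0=f^n(\xi_2)$, both quantities vanish, so assume not.
The point $\xi_2$ is not periodic, since the collision would then put it in the orbit of $\xi_1$.
So in $a_{j-1}=Xa+Yb$ for $j\geq1$, and in $b_{k-1}=Xa+Yb$ for $k\geq2$, we have $X\in L^\times$.
Lemma~\ref{lem:normal} gives $[F(Xa+Yb),b_1]=X^2[a_1,b_1]$, and hence
\[ [a_j,b_1]\sim[b_k,b_1]\sim[a_1,b_1]\neq 0 \qquad\text{for all } j\geq1 \text{ and } k\geq2 .\]
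It follows that
\[ \kappa_n'=\omega_n\frac{[x_0,a_{n-\ell+1}][b_n,b_1]}{[x_0,b_n][a_{n-\ell+1},b_1]}
\sim\omega_nH_{n-\ell+1}(a)H_n(b), \]
and we need only check that $\omega_\ell\sim\gamma$.
For $\ell\geq3$, the same relations give $\omega_\ell\sim[a_{\ell-1},b]/[b_{\ell-1},b]=c=\gamma$.
For $\ell=2$, we have
\[ [F(Xa+Yb),b]=p[a,b](cX^2+Y^2). \]
A change of basis multiplies a discriminant by a nonzero square, so $\omega_2\sim-c=\gamma$.
\end{proof}

\end{document}
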